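# GKM actions beyond cohomogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goertsches, Loiudice and Russo determined when a maximal torus of a compact Lie group acts on a cohomogeneity one manifold in a GKM fashion. We extend their theorem to all actions of cohomogeneity at most seven, and to all polar actions and all actions of vanishing homogeneity rank in any cohomogeneity. The criterion consists of a root condition on isotropy groups and a condition on the ordinary cohomology of the faces of the orbit space. It ceases to be sufficient in cohomogeneity eight. For simply connected manifolds of cohomogeneity two it becomes an explicit condition on the group diagram. These results follow from a criterion for equivariant formality that holds in every cohomogeneity.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group of rank $r$ with maximal torus $T$, and $M$ is a closed connected orientable smooth $G$-manifold. We write $H$ for a principal isotropy group, $Q=M/G$, and $c=\dim Q$. Cohomology has real coefficients. The *corank* of a closed subgroup $K$ is $r-\operatorname{rk}K$, and $K_0$ is its identity component. Put
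$$\delta(M)=c-(\operatorname{rk}G-\operatorname{rk}H).$$
This is minus Püttmann's homogeneity rank [Pü]. For an effective torus action in even dimension it is twice the complexity.

We say that $M$ is *GKM* if $H^{\rm odd}(M)=0$, the set $M^T$ is finite and nonempty, and the weights of $T$ at each fixed point are pairwise linearly independent.

### Previous results

For $c=0$, Guillemin, Holm and Zara [GHZ] showed that $M$ is GKM if and only if $H$ has full rank. For $c=1$, Goertsches, Loiudice and Russo [GLR] showed that $M$ is GKM if and only if

1. $H$ has corank one and some isotropy group has full rank, and
2. no root of $G$ vanishes on $\mathfrak t\cap\mathfrak h$, where $T$ contains a maximal torus of $H$.

Their proof uses the classification of transitive actions on spheres. It also uses the fact that $\chi(M)>0$ implies $H^{\rm odd}(M)=0$ when $c=1$ [GM1]. This implication fails for $c=2$, even when the weight conditions hold (Example 13). So the main problem in higher cohomogeneity is to decide when the odd cohomology vanishes. In the non-abelian GKM theory of [GM2] this vanishing is part of the hypotheses.

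When $G$ is a torus, several criteria in terms of the orbit space are known. Masuda and Panov [MP] treat $\delta=0$, over the integers. Ayzenberg and Masuda [AM] treat $\delta=2$ with weights in general position; see also [W]. Franz [F2] treats general torus actions after blowing them up to locally standard ones. For non-abelian $G$, Franz [F1] showed that equivariant formality is equivalent to exactness of the Atiyah–Bredon sequence in all degrees.

### Faces

Let $M_i$ be the closed set of points whose isotropy group has corank at most $i$, and let $Q_i=M_i/G$. For a torus $S\subset G$, write $Z(S)$ and $N(S)$ for its centraliser and normaliser. The group $Z(S)$ is connected, and $W_S=N(S)/Z(S)$ is finite.

Let $x\in M$, let $S$ be a maximal torus of $G_x$, and let $X$ be the component of $M^S$ through $x$. The group $L=Z(S)/S$ acts on $X$ with finite isotropy at $x$. We call
$$F=X/L$$
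a *face* of *rank* $k=\operatorname{rk}L$, and put $\delta(F)=\dim F-k$. The face is *principal* if $x$ lies on a principal orbit.

The corank filtration for the $L$-action gives subsets $F_0\subset\dots\subset F_k=F$. The *open face* is $F^\circ=F\setminus F_{k-1}$. Up to conjugation there are finitely many faces. If $G$ is a torus, they are the usual faces of $Q$. In general, the components of $Q_k\setminus Q_{k-1}$ are quotients of the open faces of rank $k$ by finite groups (Lemma 7).

We consider four conditions.

- **(Root)** If $S\subset T$ is a maximal torus of an isotropy group of corank one, then no root of $G$ vanishes on $\mathfrak s$.
- **(Dim)** Every face of rank $k\le1$ has dimension $k$.
- **(Cell)** Every face $F$ of rank $k$ satisfies $H_c^*(F^\circ)\cong H_c^*(\mathbb R^k)$.
- **(Ex)** For every face $F$ of rank $k$, we have $H^j_c(F^\circ)=0$ for $j<k$ and for $j=k+1$, and the following sequence is exact:
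$$0\to\mathbb R\to H^0(F_0)\to H^1(F_1,F_0)\to\dots\to H^k(F_k,F_{k-1})\to0 .$$

In (Ex) the maps are the inclusion of constants and the connecting homomorphisms.

### New results

**Theorem 1.**

(a) If $\delta(M)=0$, then $H^{\rm odd}(M)=0$ if and only if (Cell) holds.

(b) Suppose that $c\le3$, or that the action is polar, or that $\delta(M)=0$. Then $M$ is GKM if and only if (Root) and (Cell) hold. In that case $\operatorname{rk}G-\operatorname{rk}H=c$.

For $c=1$, part (b) is the theorem of [GLR]; see the end of Section 5. Part (a) is a rational, non-abelian version of the Masuda–Panov theorem.

**Theorem 2.**

(a) If $\delta(M)\le4$ and $M^T$ is finite, then $H^{\rm odd}(M)=0$ if and only if (Ex) holds.

(b) If $M$ is GKM, then (Root), (Dim) and (Ex) hold. The converse is true if $c\le7$, and also if $\delta(M)\le4$.

(c) The converse fails for an action with $c=8$ and $\delta(M)=6$.

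For tori, part (a) covers complexity at most two with no general position hypothesis.

Now let $M$ be simply connected with $c=2$. If there is no singular orbit, then $M^T$ is empty or infinite, so $M$ is not GKM. Otherwise there are no exceptional orbits, and $Q$ is a disc whose boundary is the set of singular orbits [Br, IV.8.6].

Call a boundary point a *vertex* if its slice representation has no nonzero fixed vector. There are finitely many vertices. The components of the rest of the boundary are the *edges*. Each edge $e$ has a constant isotropy type $K_e$, and $K_e/H$ is a sphere of dimension $m_e\ge1$. Call $e$ *even* or *odd* according to the parity of $m_e$.

**Theorem 3.** Let $M$ be simply connected, of cohomogeneity two, and have a singular orbit. Then $M$ is GKM if and only if

- (i) $H$ has corank two and the isotropy group at some vertex has full rank;
- (ii) for each odd edge $e$, no root of $G$ vanishes on a Cartan subalgebra of $\mathfrak k_e$ conjugated into $\mathfrak t$;
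- (iii) there are at most two even edges, and if there are two, they are adjacent.

Given (i), condition (iii) is equivalent to $H^{\rm odd}(M)=0$.

For the general statement we need the *Atiyah–Bredon complex*
$$AB^i_G(M)_t=H_G^{i+t}(M_i,M_{i-1}),$$
whose differential is the connecting homomorphism. We call $t$ the *degree*. The action is *equivariantly formal* if $H_G^*(M)$ is free over $R=H^*(BG)$.

**Theorem 4.** The $G$-manifold $M$ is equivariantly formal if and only if every face $F=X/L$ satisfies
$$H^i\big(AB^*_L(X)\big)_t=0\qquad\text{for all } i>0\text{ and } t<\delta(F)/2. \tag{$*$}$$
Consequently, in every cohomogeneity, $M$ is GKM if and only if (Root), (Dim) and $(*)$ hold.

For $\delta(M)\ge6$, condition $(*)$ involves equivariant cohomology in finitely many degrees. We do not claim a criterion in terms of ordinary cohomology alone in that range.

## 2. Results used

The following facts are standard; see [AP, GZ].

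**(P1)** The ring $R_T=H^*(BT)$ is finite and free over $R$, and $H_T^*(M)=R_T\otimes_RH_G^*(M)$. Equivariant formality for $G$, equivariant formality for $T$, and the equality $\dim H^*(M^T)=\dim H^*(M)$ are equivalent. If they hold, then they hold for each component of $M^S$, for every subtorus $S\subset T$. In particular each such component then meets $M^T$.

Since $\chi(M)=\chi(M^T)$, an action with $M^T$ finite is equivariantly formal if and only if $H^{\rm odd}(M)=0$.

We also use that the components of $M^S$ are orientable and have even codimension.

The next result is [F1, Theorem 1.3] combined with equivariant Poincaré duality. For tori it is due to Allday, Franz and Puppe [AFP].

**(P2)** Let $n=\dim M$. There are isomorphisms of $R$-modules, graded as follows:
$$H^i(AB_G^*(M))_t\cong\operatorname{Ext}^i_R(H_G^*(M),R)_{t-n}.$$

The complex $AB^*_G(M)$ is the first page of the spectral sequence of the filtration $(M_i)$, which converges to $H_G^*(M)$. So for an equivariantly formal action the sequence
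$$0\to H_G^*(M)\to AB_G^0(M)\to\dots\to AB_G^r(M)\to0 \tag{1}$$
is exact.

## 3. Properties of faces

An open face $F^\circ$ is the quotient of an orientable manifold by a locally free action of a connected group. It is therefore an orientable orbifold. It is connected by the principal orbit theorem. Hence
$$H_c^{\dim F}(F^\circ)\cong\mathbb R,\qquad H^j_c(F^\circ)=0\quad (j>\dim F). \tag{2}$$
Up to conjugation, the faces of rank zero are the components of $M^T$.

The inequality in the next lemma goes back to Bredon [Br] and Püttmann [Pü].

**Lemma 5.** Every face satisfies $\delta(F)\le\delta(M)$ and $\delta(F)\equiv\delta(M)\equiv\dim M \pmod 2$. A principal face has dimension $c$ and satisfies $\delta(F)=\delta(M)$.

*Proof.* The congruences hold because the dimension and rank of a compact Lie group have the same parity, and $X$ has even codimension.

Let $V$ be an orthogonal representation of a compact group $K$, with maximal torus $S$ and principal isotropy group $H$. We claim that
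$$\dim V^S+\operatorname{rk}K-\operatorname{rk}H\le\dim V/K .$$
This is clear for $V=0$, and we use induction on $\dim V$. For $v\neq0$ write $V=\mathbb Rv\oplus T_v(Kv)\oplus V'$. The group $K_v$ acts on $V'$ with principal isotropy group conjugate to $H$, and $\dim V'/K_v=\dim V/K-1$.

If $V^S\ne0$, take $v\in V^S$. Then $\operatorname{rk}K_v=\operatorname{rk}K$ and $\dim V'^S=\dim V^S-1$. If $V^S=0$, take $v$ in a weight space. Then $\operatorname{rk}K_v\ge\operatorname{rk}K-1$. In both cases the claim follows from the claim for $(K_v,V')$.

Now let $V$ be the slice representation of $K=G_x$. We have $T_xX\cong\mathfrak l\oplus V^S$, so $\dim F=\dim V^S$. Also $\dim V/K=c$. The claim gives $\delta(F)\le\delta(M)$. If $x$ is principal, then $V^S=V$, which gives the last statement. ∎

**Lemma 6.** Let $S'\subset G$ be a torus and $X'$ a component of $M^{S'}$. Every face of the action of $L'=Z(S')/S'$ on $X'$ is a face of $M$, with the same pair $(L,X)$.

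*Proof.* Let $x\in X'$. Some maximal torus of $G_x$ contains $S'$, so $Z(S')_x$ and $G_x$ have the same rank. Thus a maximal torus of $L'_x$ has the form $S/S'$, where $S$ is a maximal torus of $G_x$. Its centraliser in $L'$ is $Z(S)/S'$. The components of $(X')^S$ and $M^S$ through $x$ agree. ∎

The next lemma uses an argument found in [Ba, GR, F1]. For a maximal torus $S$ of an isotropy group of corank $i$, put
$$U_S=M^S\setminus M_{i-1},\qquad Y_S=U_S/Z(S).$$
The components of $Y_S$ are exactly the open faces defined by $S$.

**Lemma 7.** Let $S$ run through representatives of the conjugacy classes of such tori. Then
$$Q_i\setminus Q_{i-1}\cong\bigsqcup_S Y_S/W_S .$$
Suppose that $H_c^j(F^\circ)=0$ for all $j<i$ and all faces $F$ of rank $i$. Then $AB_G^i(M)_t=0$ for $t<0$, and pullback is an isomorphism
$$H^i(Q_i,Q_{i-1})\to AB^i_G(M)_0.$$
If also $H_c^{i+1}(F^\circ)=0$ for all these faces, then $AB^i_G(M)_1=0$.

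*Proof.* Consider the map
$$\bigsqcup_S G\times_{N(S)}U_S\to M_i\setminus M_{i-1},\qquad [g,y]\mapsto gy .$$
It is proper, because it is the restriction to a full preimage of the corresponding map on the compact space $\bigsqcup_S G\times_{N(S)}M^S$.

Its fibre over $x$ is the space of maximal tori of $G_x$. This is a single $G_x$-orbit, which gives the first statement. The fibre is also acyclic over $\mathbb R$, being the quotient of a compact connected group by the normaliser of a maximal torus. The Vietoris–Begle theorem gives
$$H_G^*(M_i,M_{i-1})\cong\bigoplus_S H^*_{Z(S),c}(U_S)^{W_S}.$$

The group $Z(S)$ is finitely covered by a product $S\times L'$, where $L'$ acts locally freely on $U_S$ with quotient $Y_S$. Hence
$$H^*_{Z(S),c}(U_S)\cong H_c^*(Y_S)\otimes H^*(BS).$$
Under the hypothesis, the pullback $H_c^j(Y_S)\to H^j_{Z(S),c}(U_S)$ is therefore an isomorphism for $j\le i+1$. It is $W_S$-equivariant. Taking invariants proves the remaining statements. ∎

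**Lemma 8.** An equivariantly formal $M$ is GKM if and only if (Root) and (Dim) hold.

*Proof.* The rank zero part of (Dim) says that $M^T$ is finite. Assume this. By (P1), $M^T\neq\emptyset$ and $H^{\rm odd}(M)=0$.

Every component of the fixed set of a subtorus meets $M^T$. So the weight condition holds if and only if $\dim X\le2$ for every subtorus $S\subset T$ of codimension one and every component $X$ of $M^S$.

The group $L=Z(S)/S$ has rank one. It has dimension three if a root vanishes on $\mathfrak s$, and dimension one otherwise.

If all $L$-isotropy groups on $X$ have rank one, then $X=L\cdot X^T$ is a finite union of orbits of dimension at most two. There is nothing to check in this case.

Otherwise $F=X/L$ is a face of rank one, and up to conjugation all faces of rank one arise in this way. We have $\dim X=\dim L+\dim F$. Since $\dim X$ is even, $\dim F$ is odd. Thus $\dim X\le2$ if and only if $\dim L=\dim F=1$. ∎

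## 4. Proof of Theorem 4

The proof has two steps. The first reduces to the case of finite principal isotropy. It resembles the core construction of [GS], and uses a transfer of Becker–Gottlieb type.

**Proposition 9.** Let $X/L$ be a principal face. If the $L$-manifold $X$ is equivariantly formal, then so is the $G$-manifold $M$.

*Proof.* Let the face be defined by the principal point $x$ and the torus $S$, and put $Z=Z(S)$. Consider
$$f\colon\widetilde M=G\times_ZX\to M,\qquad[g,y]\mapsto gy .$$
Orient $M$, $X$ and $G/Z$. This orients $\widetilde M$ and the normal bundle $\nu$ of $X$ in $M$.

For an oriented real $S$-representation $V$ with $V^S=0$, let $e(V)\in H^*(BS)$ be its Euler class. This class is nonzero. For $V=0$ it is $\pm1$, according to the orientation. Since $X$ is connected, $e(\nu_y)$ does not depend on $y\in X$.

Let $y\in X$ be any point on a principal $G$-orbit. Then $S$ is a maximal torus of $G_y$, and it acts trivially on the normal space to $Gy$. We obtain an exact sequence of $S$-representations
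$$0\to\mathfrak g_y/\mathfrak s\to\mathfrak g/\mathfrak z\to\nu_y\to0 .$$
So $f$ is a submersion at $[1,y]$, and the kernel of its differential is $\mathfrak g_y/\mathfrak s$. With the fibre orientation on this kernel,
$$e(\mathfrak g_y/\mathfrak s)\,e(\nu_y)=e(\mathfrak g/\mathfrak z).$$
As $H^*(BS)$ is a domain, the class $\epsilon=e(\mathfrak g_y/\mathfrak s)$ is independent of $y$, including its sign.

Since $S$ is central in $Z$, the restriction $H^*(BZ)\to H^*(BS)$ is onto. Choose a homogeneous class $u$ restricting to $\epsilon$, and view it in $H_Z^*(X)=H_G^*(\widetilde M)$. Its degree is $\dim\widetilde M-\dim M$. Its equivariant pushforward $f_!(u)$ therefore lies in $H_G^0(M)=\mathbb R$.

Every point of $f^{-1}(x)$ has the form $[g,y]$ with $y$ principal. So $x$ is a regular value, and $f_!(u)$ is the integral of $u$ over the nonempty manifold $f^{-1}(x)$.

The component of $f^{-1}(x)$ through $[g,y]$ is the translate by $g$ of the component of $f^{-1}(y)$ through $[1,y]$. By dimension, the latter is the orbit $(G_y)_0/S$. On this orbit, $u$ restricts to the Euler class of the tangent bundle with the fibre orientation. Each component therefore contributes $\chi((G_y)_0/S)>0$. Hence $f_!(u)>0$.

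The projection formula $f_!(u\cdot f^*b)=f_!(u)\,b$ now shows that $H_G^*(M)$ is a direct summand of the $R$-module $H_Z^*(X)$. By (P1), the latter is free over $H^*(BZ)$. The ring $H^*(BZ)$ is free over $R$, because $Z$ is connected of full rank. So $H^*_G(M)$ is a finitely generated graded projective $R$-module, and hence free. ∎

The second step plays local duality against the spectral sequence of the corank filtration. The symmetry of local cohomology used at the end is familiar from the theory of Buchsbaum rings [Sc].

**Proposition 10.** Suppose that $r\ge1$, and that $M^S$ is equivariantly formal for $T$ for every nontrivial subtorus $S\subset T$. Put
$$a=\dim M-\dim G-r,\qquad E^i=H^i(AB_G^*(M)).$$
If $E^i_t=0$ for all $i>0$ and $t<a/2$, then $M$ is equivariantly formal.

*Proof.* Put $A=H_G^*(M)$, and let $\mathfrak m\subset R$ be the ideal generated by the elements of positive degree. By (P2) it suffices to prove that $E^i=0$ for $i>0$. Indeed, a finitely generated graded module $A$ with $\operatorname{Ext}^i_R(A,R)=0$ for all $i>0$ is free.

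*Step 1: $E^i$ has finite length for $i>0$.*

Let $\mathfrak p$ be a prime of $R_T$ that does not contain $H^2(BT)$. Intersect the kernels of all characters of $T$ whose first Chern class lies in $\mathfrak p$, and let $S$ be the identity component of the intersection. Then $S$ is nontrivial.

For $y\notin M^S$ there is a character that is trivial on $T_y$ but not on $S$. Its Chern class lies outside $\mathfrak p$ and annihilates $H_T^*(Ty)$. By the localisation theorem, $H_T^*(M)_{\mathfrak p}\cong H_T^*(M^S)_{\mathfrak p}$, and this module is free. Therefore
$$R_T\otimes_R\operatorname{Ext}^i_R(A,R)=\operatorname{Ext}^i_{R_T}(H_T^*(M),R_T)$$
is supported at the origin for $i>0$. This proves Step 1.

*Step 2: two duality statements.*

The degrees of the polynomial generators of $R$ add up to $\dim G+r$. Graded local duality [BH, §3.6] and (P2) give
$$H^j_{\mathfrak m}(A)_s\cong\big(E^{r-j}_{a-s}\big)^*. \tag{3}$$

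Let $P^\bullet$ be the dual of a finite graded free resolution of $A$, with the internal grading shifted so that $H^i(P^\bullet)=E^i$. Its terms are free and lie in nonnegative positions. Its local hypercohomology therefore vanishes in positions below $r$.

There is a spectral sequence with second page $H^p_{\mathfrak m}(E^q)$ converging to this hypercohomology. By Step 1, it is concentrated on the axes $p=0$ and $q=0$. We conclude that
$$H^0_{\mathfrak m}(E^0)=0,\qquad H^1_{\mathfrak m}(E^0)=0\ \text{ if } r\ge2,\qquad E^i\cong H^{i+1}_{\mathfrak m}(E^0)\ \text{ for }1\le i\le r-2. \tag{4}$$
The last isomorphisms preserve degree.

*Step 3: the edge map.*

The spectral sequence of the filtration $(M_i)$ has second page $E^i_t$ and converges to $A_{i+t}$. Its differential $d_p$ has bidegree $(p,1-p)$. Let $\varphi\colon A\to E^0$ be the edge map.

The space $(\ker\varphi)_s$ is filtered by subquotients of the spaces $E^i_{s-i}$ with $i\ge1$. The space $(\operatorname{coker}\varphi)_s$ is filtered by subquotients of the spaces $E^p_{s-p+1}$ with $p\ge2$. So both modules have finite length. By hypothesis, both are concentrated in degrees $s\ge a/2+1$.

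By (4), $\ker\varphi=H^0_{\mathfrak m}(A)$. By (3) and the hypothesis, this module is concentrated in degrees $s\le a/2$. Hence $\ker\varphi=0$, and $E^r=0$ by (3). This finishes the case $r=1$.

Let $r\ge2$. The local cohomology sequence of
$$0\to A\to E^0\to\operatorname{coker}\varphi\to0$$
and (4) give $\operatorname{coker}\varphi\cong H^1_{\mathfrak m}(A)$. By (3) and the hypothesis, this module too is concentrated in degrees $s\le a/2$. Hence $\varphi$ is an isomorphism and $E^{r-1}=0$.

*Step 4: the remaining columns.*

Since $E^0\cong A$, equations (3) and (4) give
$$E^i_t\cong\big(E^{r-1-i}_{a-t}\big)^*\qquad(1\le i\le r-2).$$
By the hypothesis, every $E^i$ with $i>0$ is therefore concentrated in the single degree $a/2$.

For $p\ge2$ the differential $d_p$ changes the degree, so it vanishes on the positive columns. It vanishes on column zero because $\varphi$ is onto. Thus the modules $E^i$ with $i>0$ survive, and they are the graded pieces of $\ker\varphi=0$. ∎

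*Proof of Theorem 4.* If $M$ is equivariantly formal, then so is each $X$ by (P1), and $(*)$ follows from (P2).

For the converse we use induction on $r$. The case $r=0$ is trivial. Let $r\geq1$ and assume $(*)$. Let $S\subset T$ be a nontrivial subtorus. By Lemma 6 and induction, every component of $M^S$ is equivariantly formal for $Z(S)/S$, and hence for $T$.

If $\operatorname{rk}H>0$, this applies to a principal face, and Proposition 9 finishes the proof. If $H$ is finite, then $Q=M/G$ is itself a face, with $\delta(Q)=\dim M-\dim G-r$. Proposition 10 then applies.

The last statement of the theorem follows from Lemma 8, since GKM manifolds are equivariantly formal. ∎

## 5. Proofs of Theorems 1 and 2

**Lemma 11.** If $M^T$ is finite and $H^{\rm odd}(M)=0$, then (Ex) holds.

*Proof.* The argument follows the torus case in [AM]. We prove the vanishing statements in (Ex) by induction on the rank $k$. Faces of rank zero are points.

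Let $F=X/L$ have rank $k\ge1$. The sequence (1) for $X$ is exact, so the map
$$AB_L^{k-1}(X)_t\to AB_L^k(X)_t=H_c^{k+t}(F^\circ)$$
is onto. By induction and Lemmas 6 and 7, its source vanishes for $t<0$ and for $t=1$. This proves the vanishing statements.

Lemma 7 now identifies the degree zero part of (1) for $X$ with the sequence in (Ex). ∎

**Lemma 12.** Suppose that $M^T\neq\emptyset$ and that (Dim) holds. If $c\le7$, then $\delta(M)\le4$. If $c\le3$ or the action is polar, then $\delta(M)=0$.

*Proof.* Lemma 5, applied to a face of rank zero, shows that $\delta(M)$ is even and nonnegative. If $H$ has corank at most one, then (Dim) for a principal face gives $\delta(M)=0$. Otherwise $\delta(M)\le c-2$. This proves the statements about $c$.

Suppose the action is polar. Let $x\in M^T$, let $K=(G_x)_0$, and let $V$ be the slice representation at $x$. Then $V^T=0$. Since $K$ has full rank, $\delta(M)$ equals the corresponding number $\delta(K,V)$. We may assume $V\ne0$.

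Slice representations of polar actions are polar [PT]. By Dadok's theorem [Da], $(K,V)$ has the same orbits as the isotropy representation of a symmetric space $G'/K'$ of compact type, with $K'$ connected. Orbit equivalent representations have the same homogeneity rank [GP], so $\delta(K,V)=\delta(K',V)$.

Since $V^T=0$, every nonzero orbit has Euler characteristic zero. So a maximal torus of $K'$ fixes no nonzero vector of $V$, and hence $\operatorname{rk}G'=\operatorname{rk}K'$.

The principal isotropy group $H'$ of $(K',V)$ is the centraliser in $K'$ of a maximal abelian subspace $\mathfrak a\subset V$. We have $\dim\mathfrak a=\dim V/K'$ and $\operatorname{rk}G'=\operatorname{rk}H'+\dim\mathfrak a$. Thus $\delta(K',V)=0$. ∎

*Proof of Theorem 2.*

(a) Necessity is Lemma 11. Assume (Ex), and let $F=X/L$ be a face. By Lemma 5, $\delta(F)\le4$, so $(*)$ concerns only degrees $t\le1$. By Lemmas 6 and 7, the complex $AB^*_L(X)$ vanishes in degrees $t<0$ and $t=1$. In degree zero it is the complex in (Ex) without its initial term. So $(*)$ holds. Theorem 4 and (P1) give $H^{\rm odd}(M)=0$.

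(b) Necessity follows from Lemmas 8 and 11. Conversely, assume the three conditions. Then $M^T$ is finite by (Dim). It is nonempty because exactness in (Ex) forces $F_0\ne\emptyset$. By Lemma 12 we have $\delta(M)\le4$ under either hypothesis. Now apply (a) and Lemma 8.

(c) Let $G=T=T^2$ act on $S^{10}\subset\mathbb C^5\oplus\mathbb R$ with weights $(1,j)$, $0\le j\le4$. This action is effective and GKM, with $c=8$ and $\delta=6$.

Let $B$ be $S^4\times S^4$ with an open disc removed. Form $M$ by removing a tube $T\times D^8$ around a free orbit and gluing in $T\times B$.

The faces of rank at most one do not change. The principal face changes by connected sum with $S^4\times S^4$. Since $B\simeq S^4\vee S^4$, collapsing $B$ to a point induces isomorphisms on $H^j(F,F_1)$ for $j\le3$. These are compatible with the connecting homomorphisms. So $M$ still satisfies (Root), (Dim) and (Ex).

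The gluing hypersurface $T\times S^7$ has no cohomology in degrees four and five. By Mayer–Vietoris, $H^5(M)$ contains $H^5(T\times B)=\mathbb R^4$. Hence $M$ is not GKM. ∎

*Proof of Theorem 1.* Assume (Cell). By (2), every face has $\delta(F)=0$. In particular (Dim) holds, and $\delta(M)=0$ by Lemma 5. By Lemmas 6 and 7, each complex $AB_L^*(X)$ vanishes in negative degrees, so $(*)$ holds. Theorem 4 and (P1) give $H^{\rm odd}(M)=0$.

Conversely, suppose that $\delta(M)=0$ and $H^{\rm odd}(M)=0$. By Lemma 5, a face of rank $k$ has dimension at most $k$. In particular $M^T$ is finite. Lemma 11 gives $H^j_c(F^\circ)=0$ for $j<k$. Together with (2), this is (Cell). This proves (a).

For (b), the first paragraph and Lemma 8 show that (Root) and (Cell) imply that $M$ is GKM. Conversely, if $M$ is GKM, then Lemma 8 gives (Root) and (Dim). Under any of the three hypotheses $\delta(M)=0$, by Lemma 12. Part (a) then gives (Cell). ∎

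**The case $c=1$.** If $M$ is GKM, then $H$ has corank one by Theorem 1(b), and $Q_0\neq\emptyset$.

Conversely, assume these two conditions. Then $\delta(M)=0$, and $Q\setminus Q_0$ is an interval with one or both end points removed. By Lemma 5, faces of rank zero are points and faces of rank one have dimension one. By Lemma 7, the open faces of rank one are noncompact. Being connected orientable one-dimensional orbifolds, they are lines. So (Cell) holds automatically.

Finally, every isotropy group of corank one shares a maximal torus with a conjugate of $H$. Thus (Root) is the root condition of [GLR]. This recovers their theorem without the classification of transitive actions on spheres.

## 6. Proof of Theorem 3

Since $K_e/H$ is a sphere, $\operatorname{rk}K_e-\operatorname{rk}H$ is $0$ for an even edge and $1$ for an odd edge. Together with Theorem 1(b), this shows that (i) is necessary.

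Assume (i) from now on. Then $\delta(M)=0$, and the edges are open intervals. By Theorem 1 it suffices to show that (Root) is equivalent to (ii) and that (Cell) is equivalent to (iii).

*Step 1: the vertices.*

Let $K\supset H$ be the isotropy group at a vertex, and let $V$ be the slice representation. Then $\dim V=\dim K/H+2\ge3$. A short nonzero vector in $V$ is either principal or lies over an edge ending at the vertex.

The nonprincipal vectors in the unit sphere of $V$ form submanifolds of codimension $m_e+1\ge2$. So the principal part of this sphere is connected. It is the product of $K/H$ with an open interval. Hence $K/H$ is connected.

If $K$ has corank one, then the corresponding face has odd dimension by Lemma 5. So a maximal torus of $K$ fixes a nonzero vector of $V$. This vector lies over an odd edge, and $K$ shares a maximal torus with the group of that edge. It follows that (Root) is equivalent to (ii).

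If $K$ has corank zero, then a weight vector in $V$ has isotropy of corank at most one. It too lies over an odd edge. Thus $Q_1$ is the union of the closures of the odd edges, and there is at least one odd edge.

*Step 2: $H=H_0\,Z_H(H_0)$.*

Let $U\subset M$ be the union of the principal orbits and the orbits over edges with $m_e=1$. Its complement is closed, and is a finite union of submanifolds of codimension at least three. So $U$ is connected and simply connected.

For $y\in U$, let $\mathfrak h_y$ be the Lie algebra of the kernel of the slice representation at $y$. It is conjugate to $\mathfrak h$, and it is constant on a small slice. Over an edge this holds because $K_e$ acts on the slice through $SO(2)$ or $O(2)$.

Hence $y\mapsto\mathfrak h_y$ is a continuous equivariant map $U\to G/P$, where $P$ is the normaliser of $\mathfrak h$. This map lifts to the covering space $G/P_0$. The lift is equivariant because $G$ is connected. Evaluating it at a point with isotropy group $H$ gives
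$$H\subset P_0=H_0\,Z_G(H_0)_0 .$$
This proves Step 2.

*Step 3: the faces of rank two.*

Let $S$ be a maximal torus of $H$. Every isotropy group of corank two has a maximal torus conjugate to $S$. By Lemma 7,
$$Y_S/W_S=Q\setminus Q_1 .$$
This space is connected and noncompact. So $W_S$ permutes the components $F^\circ$ of $Y_S$ transitively, and they are noncompact. They have dimension two, so by (2) their compactly supported Euler characteristic is
$$\chi_c(F^\circ)=1-\dim H^1_c(F^\circ).$$
Thus the faces of rank two satisfy (Cell) if and only if $\chi_c(Y_S)>0$.

The space $Q\setminus Q_1$ is the union of the open disc, the even edges, and the vertices between two even edges. Over each of these contractible strata, $M$ is a product of the stratum with an orbit $G/K$, where $K\supset H$. The part of $Y_S$ over this stratum is then a disjoint union of copies of the stratum, indexed by
$$(G/K)^S/Z(S)=N(S)\big/\big(Z(S)\,N_K(S)\big).$$
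In each case $K/H$ is connected, so $K=K_0\,Z_H(H_0)$ by Step 2. The image of $N_K(S)$ in $W_S$ is therefore the Weyl group $W(K_0)$. So the number of copies is $|W_S|/|W(K_0)|$.

For an even edge,
$$|W((K_e)_0)|/|W(H_0)|=\chi(S^{m_e})=2 .$$

Consider a vertex $v$ of corank two, with groups $K\supset K_e\supset H$. We have $K_0\ne(K_e)_0$. Otherwise $K=K_0H=K_e$ would fix a nonzero vector of the slice. Hence $K_0/(K_e)_0$ is a closed orientable manifold of positive dimension without odd cohomology, and its Euler characteristic is at least two. It follows that
$$w_v:=|W(K_0)|/|W(H_0)|\ge4 .$$

Suppose there are $p$ even edges, forming $b$ maximal chains of consecutive edges. Then there are $p-b$ vertices of corank two. Additivity of $\chi_c$ gives
$$\frac{|W(H_0)|}{|W_S|}\,\chi_c(Y_S)=1-\frac p2+\sum_v\frac1{w_v}\ \le\ 1-\frac{p+b}4 .$$
Positivity forces $(p,b)$ to be $(0,0)$, $(1,1)$ or $(2,1)$. In these cases the middle expression is $1$, $1/2$ or $1/w_v$ respectively, which is positive. So the faces of rank two satisfy (Cell) if and only if (iii) holds.

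*Step 4: the other faces.*

Assume (iii). By Lemma 5, faces of rank zero are points and faces of rank one have dimension one.

By Step 1, $Q_1$ is the whole boundary circle or a closed arc in it, and it meets $Q_0$ by (i). So no component of $Q_1\setminus Q_0$ is compact. By Lemma 7, no open face of rank one is compact. Each is therefore a line, and (Cell) holds. ∎

## 7. Two examples

**Example 13.** *Condition (iii) does not follow from (i) and (ii).*

Let $SO(3)\times T^2$ act linearly on $S^6\subset\mathbb R^3\oplus\mathbb C\oplus\mathbb C$. Here $H=SO(2)$, and $Q$ is a triangle with $m_e=2,1,1$. Conditions (i)–(iii) hold.

Remove an invariant open tube around an orbit over an odd edge, and let $M$ be the double of the rest. The removed orbit has codimension three, so $M$ is simply connected. Its orbit space is a hexagon with two nonadjacent even edges.

Conditions (i) and (ii) still hold. The maximal torus has four fixed points, and the weights at each of them are linearly independent. Nevertheless $H^{\rm odd}(M)\neq0$ by Theorem 3.

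Two adjacent even edges do occur in the GKM case. An example is the product action of $(SO(3)\times S^1)^2$ on $S^4\times S^4$, where $S^4\subset\mathbb R^3\oplus\mathbb C$.

**Example 14.** *For $c=2$, the root condition cannot be read off from $\mathfrak h$.*

The subgroup $U(2)\subset U(3)$ acts on the flag manifold $U(3)/T^3$. The same group acts on $S^2\times S^2\times S^2$, diagonally through $SO(3)$ on the first two factors and through the determinant on the third.

Both actions have cohomogeneity two, $\mathfrak h=0$, and no odd cohomology. The first is GKM by [GHZ]. The second is not, because a weight is repeated at each fixed point.

## References

- **[AFP]** C. Allday, M. Franz, V. Puppe, *Equivariant cohomology, syzygies and orbit structure*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1111.0957.
- **[AP]** C. Allday, V. Puppe, *Cohomological Methods in Transformation Groups*, Cambridge Univ. Press, 1993.
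- **[AM]** A. Ayzenberg, M. Masuda, *Orbit spaces of equivariantly formal torus actions of complexity one*, arXiv:1912.11696.
- **[Ba]** T. Baird, *Cohomology of the space of commuting $n$-tuples in a compact Lie group*, Algebr. Geom. Topol. 7 (2007).
- **[Br]** G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
- **[BH]** W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge Univ. Press, 1998.
- **[Da]** J. Dadok, *Polar coordinates induced by actions of compact Lie groups*, Trans. Amer. Math. Soc. 288 (1985).
- **[F1]** M. Franz, *Syzygies in equivariant cohomology for non-abelian Lie groups*, arXiv:1409.0681.
- **[F2]** M. Franz, *A quotient criterion for syzygies in equivariant cohomology*, Transform. Groups 22 (2017).
- **[GLR]** O. Goertsches, E. Loiudice, G. Russo, *GKM actions on cohomogeneity one manifolds*, Forum Math. 35 (2023), 391–407; arXiv:2202.07700.
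- **[GM1]** O. Goertsches, A.-L. Mare, *Equivariant cohomology of cohomogeneity one actions*, arXiv:1110.6318.
- **[GM2]** O. Goertsches, A.-L. Mare, *Non-abelian GKM theory*, arXiv:1208.5568.
- **[GR]** O. Goertsches, S. Rollenske, *Torsion in equivariant cohomology and Cohen–Macaulay $G$-actions*, arXiv:1009.0120.
- **[GZ]** O. Goertsches, L. Zoller, *Equivariant de Rham cohomology: theory and applications*, arXiv:1812.09511.
- **[GP]** C. Gorodski, F. Podestà, *Homogeneity rank of real representations of compact Lie groups*, arXiv:math/0310251.
- **[GS]** K. Grove, C. Searle, *Global $G$-manifold reductions and resolutions*, arXiv:1207.4423.
- **[GHZ]** V. Guillemin, T. Holm, C. Zara, *A GKM description of the equivariant cohomology ring of a homogeneous space*, J. Algebraic Combin. 23 (2006); arXiv:math/0112184.
- **[MP]** M. Masuda, T. Panov, *On the cohomology of torus manifolds*, Osaka J. Math. 43 (2006).
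- **[PT]** R. Palais, C.-L. Terng, *A general theory of canonical forms*, Trans. Amer. Math. Soc. 300 (1987).
- **[Pü]** T. Püttmann, *Homogeneity rank and atoms of actions*, Ann. Global Anal. Geom. 22 (2002).
- **[Sc]** P. Schenzel, *Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe*, Lecture Notes in Math. 907, Springer, 1982.
- **[W]** N. Wardenski, *Characterization of locally standard, $\mathbb Z$-equivariantly formal manifolds in general position*, arXiv:2405.03319.
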